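\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}

\title[Two-fold sumsets of subgroups in $\mathbb Z_p^*$]
{Two-fold sumsets of subgroups in $\mathbb Z_p^*$ below the exponent $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A multiplicative subgroup $A$ of $\Z_p^*$ is classically known to satisfy $A+A\supseteq\Z_p^*$ once $|A|$ exceeds a constant times $p^{\frac34}$. We prove unconditionally that, for all but $O(X^{1-7\epsilon})$ primes $p\le X$, every subgroup with $|A|\ge p^{\frac57+\epsilon}$ has this property. We also obtain a power saving over Weil's bound: for almost all $p$, every diagonal plane curve over $\Z_p$ of degree $n\mid p-1$ with $n\le p^{\frac27}/\log p$ has $p+O(n^{\frac74}p^{\frac12}\log p)$ points.
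\end{abstract}

\maketitle
\setstretch{1.2}

\section{Introduction}
Write $\Z_p$ for the field with $p$ elements and $kA$ for the set of sums of $k$ elements of a set $A\subseteq\Z_p$. How large must a multiplicative subgroup be before every nonzero residue is a sum of two of its elements? The expected answer is recorded by Hart \cite{hart}.

\begin{conjecture}\label{conj}
Fix $\epsilon>0$. If $p$ is large and $A$ is a subgroup of $\Z_p^*$ with $|A|>p^{\frac12+\epsilon}$, then $2A\supseteq\Z_p^*$.
\end{conjecture}

The conclusion is known with $\frac34$ in place of $\frac12$. This exponent goes back to work of Dickson \cite{dickson} and Hurwitz \cite{hurwitz} on Fermat's congruence, and it is what Weil's bound gives. Hart remarks that it has never been lowered, and as far as we know this is still the case. Progress has come by allowing more summands. For instance, Hart showed that $6A\supseteq\Z_p^*$ for $|A|>p^{\frac{11}{23}+\epsilon}$, improving on Shkredov \cite{s}. Cochrane, Hart, Pinner and Spencer \cite{chps} obtained the exponents $\frac{22}{39}$ for $4A$ and $\frac{15}{29}$ for $5A$. These results rest on upper bounds for the number of solutions of linear equations in $A$, in the tradition of Garc\'ia and Voloch \cite{gv} and Heath-Brown and Konyagin \cite{hk}. Such bounds have not produced a solution of a given equation $x+y=c$ outside the range of Weil's bound.

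In this paper we pass the exponent $\frac34$ for almost all primes. Outside a set of $O(X^{1-7\epsilon})$ primes up to $X$, we show that $2A\supseteq\Z_p^*$ for \emph{every} subgroup with $|A|\ge p^{\frac57+\epsilon}$ (Theorem \ref{main}). For almost all primes we also give an asymptotic formula for the number of representations (Theorem \ref{asymptotic}). A positive proportion of primes have a subgroup of size between $p^{\frac57+\epsilon}$ and $p^{\frac34-\epsilon}$ when $\epsilon$ is small, by \cite[Theorem 7]{ford}. We do not prove Conjecture \ref{conj}, and we do not improve the exponent that is valid for all primes.

The proof compares characteristic $p$ with characteristic zero. For a Fermat curve $C$ we write down two line bundles on $C\times C$ whose first cohomology vanishes over $\mathbb C$. If an equation $x+y=c$ has far too few or far too many solutions in $A$, then one of the bundles is very negative on a graph of Frobenius, so its first cohomology modulo $p$ is large. This makes a huge power of $p$ divide a nonzero integer that depends on the index of $A$ but not on $p$. The integer is small enough that few primes can do this.

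Several ingredients come from earlier work. The line bundles, and the proof of their positivity in characteristic zero, are those of Vojta's work on Mordell's conjecture \cite{vojta1,vojta2}. Intersecting the graph of Frobenius with divisors on $C\times C$ is the basis of the proofs of Weil's bound in \cite{mt} and, in the language of auxiliary functions, \cite{bombieri}. The reverse Stepanov method of \cite{ccs,cochrane} likewise draws information from auxiliary functions that are forced to vanish identically. Bounding the number of exceptional primes by the size of an integer is a familiar device for small subgroups \cite{ks}, where it excludes additive relations. Here it is used to produce them.

\section{Statement of Main Results}
All implied constants are absolute. Let $A$ be the subgroup of $\Z_p^*$ of index $n$. For $\alpha,\beta\in\Z_p^*$ put
\begin{align*}
r(\alpha,\beta)&=|\{(x,y)\in A\times A:\alpha x+\beta y+1=0\}|,\\
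N(\alpha,\beta)&=|\{(U:V:W)\in\mathbb P^2(\Z_p):\alpha U^n+\beta V^n+W^n=0\}|.
\end{align*}
Both numbers depend only on the cosets $\alpha A$ and $\beta A$, and a nonzero $c$ lies in $2A$ exactly when $r(-1/c,-1/c)>0$. Separating the points with $UVW=0$ gives
\begin{equation}\label{Nr}
0\le N(\alpha,\beta)-n^2r(\alpha,\beta)\le 3n.
\end{equation}
The classical estimate is the following.

\begin{theorem}[\cite{weil}]\label{weil}
We have $|N(\alpha,\beta)-p-1|\le (n-1)(n-2)\sqrt p$.
\end{theorem}

This forces $r(\alpha,\beta)>0$ only for $n\ll p^{\frac14}$. Over general finite fields the main term can really disappear at this point. In the field with $q^4$ elements the Hermitian curve has just $q^3+1$ points. So in the subgroup of index $q+1$ the equation $x+y=1$ has $q-2$ solutions, where about $q^2$ are expected.

We now set up our three main lemmas. Fix integers $n\ge3$ and $E\ge6$, and put
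$$D=En^2,\qquad a=E^2n^3.$$
Let $K_0=\mathbb C$, and for a prime $p\nmid n$ let $K_p$ be an algebraic closure of $\Z_p$. Over any of these fields let $C$ be the smooth plane curve $U^n+V^n+W^n=0$. Let $\pi_1,\pi_2$ be the projections of $C\times C$, let $\Delta$ be the diagonal, and write $\cO(b,c)=\pi_1^*\cO(b)\otimes\pi_2^*\cO(c)$. For $s\in\{1,-1\}$ define
$$Y_s=\cO\bigl(a,(sE+4)n\bigr)\otimes\cO(-sD\Delta).$$
Write $h_s(p)$ for the dimension of $H^1(C\times C,Y_s)$ over $K_p$, where $p=0$ is allowed.

\begin{lemma}\label{charzero}
We have $h_s(0)=0$.
\end{lemma}

For $p\equiv1\pmod n$ let $B_s(p)$ be the number of pairs of cosets $(\alpha A,\beta A)$ for which
\begin{equation}\label{bad}
s\bigl(N(\alpha,\beta)-p\bigr)\ge 6p/E.
\end{equation}
Each such pair makes the vanishing in Lemma \ref{charzero} fail badly modulo $p$.

\begin{lemma}\label{charp}
If $p\equiv 1\pmod n$ and $p\ge E^2n^2$, then $h_s(p)\ge n^2p\,B_s(p)$.
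\end{lemma}

On the other hand, the total failure over all primes is limited.

\begin{lemma}\label{total}
We have $\sum_{p\nmid n}h_s(p)\log p\ll D^4\log D$.
\end{lemma}

Lemmas \ref{charp} and \ref{total} immediately give the inequality on which all our applications rest.

\begin{theorem}\label{sieve}
Let $n\ge3$ and $E\ge6$ be integers. For $p\equiv1\pmod n$ let $B(p)$ be the number of pairs of cosets $(\alpha A,\beta A)$ with $|N(\alpha,\beta)-p|\ge6p/E$. Then
$$\sum_{\substack{p\ge E^2n^2\\ p\equiv1\ (\mathrm{mod}\ n)}}B(p)\,p\log p\ll E^4n^6\log(En).$$
\end{theorem}

Our main result is now a short deduction.

\begin{theorem}\label{main}
Let $0<\epsilon\le\frac1{28}$. For all but $O(X^{1-7\epsilon})$ primes $p\le X$, every subgroup $A$ of $\Z_p^*$ with $|A|\ge p^{\frac57+\epsilon}$ satisfies
$$2A\supseteq\Z_p^*.$$
More generally, $\alpha A+\beta A\supseteq\Z_p^*$ for all $\alpha,\beta\in\Z_p^*$.
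\end{theorem}

\begin{proof}
For $p\equiv1\pmod n$ let $e_n(p)$ be the number of pairs of cosets with $r(\alpha,\beta)=0$. If $n\le2$, then Theorem \ref{weil} and \eqref{Nr} give $e_n(p)=0$ for $p>5$. If $n\ge3$ and $p\ge144n^2$, then $r(\alpha,\beta)=0$ implies $N(\alpha,\beta)\le3n\le p/2$. Theorem \ref{sieve} with $E=12$ therefore gives
\begin{equation}\label{empty}
\sum_{\substack{p>Z\\ p\equiv1\ (\mathrm{mod}\ n)}}e_n(p)\ll\frac{n^6\log n}{Z\log Z}\ll\frac{n^6}{Z}\qquad\text{for }Z\ge144n^2.
\end{equation}
Let $Z$ be large. If the conclusion fails for a prime $p\in(Z,2Z]$, then $e_n(p)\ge1$ for some divisor $n\le(2Z)^{\frac27-\epsilon}$ of $p-1$. Summing \eqref{empty} over such $n$ shows that there are $O(Z^{1-7\epsilon})$ of these primes. Since $1-7\epsilon\ge\frac34$, summing over dyadic $Z$ completes the proof.
\end{proof}

For a fixed exponent $n$, Weil's bound leaves $O(n^3)$ primes for which a congruence of Fermat type might be insoluble. We can reduce this by a power of $n$.

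\begin{corollary}
Let $n\ge1$. There are $O(n^{\frac52})$ primes $p$ for which some congruence $\alpha x^n+\beta y^n+1\equiv0\pmod p$ with $p\nmid\alpha\beta$ has no solution with $p\nmid xy$.
\end{corollary}

\begin{proof}
Such a prime has $e_d(p)\ge1$ for $d=\gcd(n,p-1)$. At most $144d^{\frac52}$ primes $p\equiv1\pmod d$ lie below $Z=144d^{\frac72}$. By \eqref{empty}, only $O(d^{\frac52})$ larger primes have $e_d(p)\ge1$. Finally, $\sum_{d\mid n}d^{\frac52}\ll n^{\frac52}$.
\end{proof}

Below the exponent $\frac57$ we can still bound the number of residues missed by $2A$. Gauss sums give $O(p^3|A|^{-3})$, and the next estimate is stronger by a power of $p$ whenever $p^{\frac23+\epsilon}\le|A|\le p^{\frac34}$.

\begin{corollary}
For all but $O(X\log^{-2}X)$ primes $p\le X$, every subgroup $A$ with $|A|\ge p^{\frac23}$ satisfies
$$|\Z_p^*\setminus2A|\ll p^5|A|^{-6}\log^3p.$$
\end{corollary}

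\begin{proof}
Let $Z$ be large and $n\le(2Z)^{\frac13}$. By \eqref{empty}, at most $O(Zn^{-1}\log^{-3}Z)$ primes in $(Z,2Z]$ have $e_n(p)>n^7Z^{-2}\log^3Z$. Sum over $n$ and over dyadic $Z$, and use $|\Z_p^*\setminus2A|\le|A|\,e_n(p)$.
\end{proof}

Letting $E$ grow, we improve on Theorem \ref{weil} also in the range where it is nontrivial.

\begin{theorem}\label{asymptotic}
For all but $O(X\log^{-3}X)$ primes $p\le X$ the following holds. For every divisor $n\le p^{\frac27}/\log p$ of $p-1$ and all $\alpha,\beta\in\Z_p^*$,
$$|N(\alpha,\beta)-p|\le n^{\frac74}p^{\frac12}\log p.$$
In particular, if $|A|\ge p^{\frac57}\log p$, then every $c\in\Z_p^*$ has
$$\frac{|A|^2}{p}+O\bigl(p^{\frac14}|A|^{\frac14}\log p\bigr)$$
representations $c=x+y$ with $x,y\in A$.
\end{theorem}

\begin{proof}
By Theorem \ref{weil} we may assume $n\ge3$. Let $Z$ be large, let $n\le(2Z)^{\frac27}/\log Z$, and put
$$\theta=n^{\frac74}(2Z)^{-\frac12}\log Z\le1,\qquad E=\lceil6/\theta\rceil\le7/\theta.$$
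Then $E^2n^2\le Z$. If the first inequality fails for a prime $p\in(Z,2Z]$, then $|N(\alpha,\beta)-p|\ge\theta p\ge6p/E$. By Theorem \ref{sieve} the number of such primes is
$$\ll\frac{\theta^{-4}n^6}{Z}\ll\frac{Z}{n\log^4Z}.$$
Summing over $n$ and over dyadic $Z$ gives the first assertion. The second follows from it and \eqref{Nr}.
\end{proof}

\begin{remark}
Take $c=1$ and $c=2$ in Theorem \ref{asymptotic}. For almost all $p$, no subgroup with $|A|\ge p^{\frac57}\log p$ is sum-free, and each contains a nontrivial three-term progression. These questions are studied by Alon and Bourgain \cite{ab}, where the threshold has exponent $\frac34$.
\end{remark}

\section{A Few Preliminary Lemmas}
We work over one of the fields $K=K_p$, and refer to \cite{hartshorne} for standard facts on curves and surfaces. The curve $C$ has genus $g=(n-1)(n-2)/2$, so $1\le g\le n^2/2$. Its canonical bundle is $\omega=\cO(n-3)$, and $H^1(C,\cO(\ell))=0$ for $\ell\ge n-2$. Let
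$$R=\Z[U,V,W]/(U^n+V^n+W^n).$$
Call a monomial \emph{reduced} if its degree in $V$ is less than $n$. The reduced monomials of degree $\ell$ form a $\Z$-basis of the graded piece $R_\ell$, and $H^0(C,\cO(\ell))=R_\ell\otimes K$. For $\ell\ge n-2$ the rank of $R_\ell$ is $n\ell+1-g\le n\ell$.

Let $F_i$ be a fibre of $\pi_i$. We have $F_i^2=0$, $F_1\cdot F_2=\Delta\cdot F_i=1$ and $\Delta^2=2-2g$. The canonical class of $C\times C$ is numerically $(2g-2)(F_1+F_2)$. Since $na=D^2$, the numerical class of $Y_s$ is
\begin{equation}\label{class}
Y_s\equiv D^2F_1+(sD+4n^2)F_2-sD\Delta.
\end{equation}

\begin{lemma}\label{push}
The sheaf $\cE_s=\pi_{1*}Y_s$ is a vector bundle whose fibre at $P$ is $H^0(\{P\}\times C,Y_s)$. We have $H^1(C,\cE_s)=H^1(C\times C,Y_s)$. Moreover,
$$\dim H^0(C\times C,Y_s)=\chi_s+h_s(p),$$
where $\chi_s$ does not depend on $p$.
\end{lemma}

\begin{proof}
By \eqref{class}, $Y_s$ has degree $4n^2>2g-2$ on every fibre of $\pi_1$. Cohomology and base change gives the first claim and $R^1\pi_{1*}Y_s=0$. Hence $Y_s$ and $\cE_s$ have the same cohomology, and in particular $H^2(C\times C,Y_s)=0$. By Riemann--Roch the Euler characteristic $\chi_s$ of $Y_s$ depends only on $g$ and the intersection numbers above.
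\end{proof}

The operators
$$\partial_1=V^{n-1}\frac{\partial}{\partial U}-U^{n-1}\frac{\partial}{\partial V},\qquad
\partial_2=V^{n-1}\frac{\partial}{\partial W}-W^{n-1}\frac{\partial}{\partial V}$$
annihilate $U^n+V^n+W^n$, so they are derivations of $R$, homogeneous of degree $n-2$. They extend to localizations. Thus each $\partial_i$ defines first order differential operators $\cO(\ell)\to\cO(\ell+n-2)$. Their symbol is a section $\xi_i$ of $\omega^{-1}(n-2)\cong\cO(1)$ that does not depend on $\ell$.

\begin{lemma}\label{derivations}
The sections $\xi_1,\xi_2$ have no common zero on $C$. Let $\mu,\nu$ be reduced monomials with $\deg\nu\le2En$, and let $0\le j<D$. Then the coefficients of $\mu\,\partial_i^j\nu$ in the basis of reduced monomials have absolute value at most $(4Dn)^D$.
\end{lemma}

\begin{proof}
In the chart $W=1$, the derivation $\partial_1$ is a vector field tangent to $U^n+V^n+1=0$. It has no zero there, because $U$ and $V$ do not both vanish. Likewise $\xi_2$ has no zero where $U\ne0$. These two charts cover $C$.

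For the second claim we first compute in $\Z[U,V,W]$. On forms of degree $\ell$, the operator $\partial_i$ multiplies the sum of the absolute values of the coefficients by at most $\ell$. The degrees that occur are at most $2En+Dn\le2Dn$, so for $\mu\,\partial_i^j\nu$ this sum is at most $(2Dn)^D$. The degree in $V$ is at most $(j+2)(n-1)<(D+1)n$. Replacing $V^n$ by $-U^n-W^n$ throughout therefore costs a factor of at most $2^D$.
\end{proof}

\begin{lemma}\label{minor}
Let $M$ be an integer matrix of rank $\rho\ge1$ with entries of absolute value at most $H$. Write $\rank_pM$ for its rank modulo $p$. Then
$$\sum_p(\rho-\rank_pM)\log p\le\rho\log(\rho H).$$
\end{lemma}

\begin{proof}
Choose a nonsingular $\rho\times\rho$ submatrix. Its rank modulo $p$ is at most $\rank_pM$, so by the Smith normal form its determinant is divisible by $p^{\rho-\rank_pM}$. This determinant is a nonzero integer of absolute value at most $(\rho H)^\rho$.
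\end{proof}

\section{Vanishing in Characteristic Zero: Proof of Lemma \ref{charzero}}
Here $K=\mathbb C$. Let $L$ be the class of $Y_s$ minus the canonical class. By Kodaira's vanishing theorem it suffices to prove that $L$ is ample. We follow Vojta \cite{vojta1}.

The class $\Delta'=\Delta-F_1-F_2$ is orthogonal to $F_1$ and $F_2$, and $\Delta'^2=-2g$. By \eqref{class},
$$L\equiv uF_1+vF_2-sD\Delta',\qquad u=D^2-sD-2g+2,\qquad v=4n^2-2g+2.$$
As $D\ge6n^2$ and $2g\le n^2$, we have $u\ge D^2/2$ and $v\ge3n^2$. Consequently
\begin{equation}\label{uv}
u\ge2gD,\qquad uv\ge2gD^2.
\end{equation}
In particular $L^2=2uv-2gD^2>0$. By the Nakai--Moishezon criterion it remains to show that $L\cdot T>0$ for every irreducible curve $T$.

This is clear if $T$ is a fibre of a projection. Otherwise $d_i=T\cdot F_i\ge1$ is the degree of $\pi_i$ on $T$. We apply the adjunction formula to $T$, and the Hurwitz formula to $\pi_2$ on the normalization of $T$. This gives
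$$T^2+(2g-2)(d_1+d_2)=2p_a(T)-2\ge(2g-2)d_2.$$
Hence $-T^2\le2gd_1$. This step uses the separability of $\pi_2|_T$, and it fails for a graph of Frobenius.

The class $T'=T-d_2F_1-d_1F_2$ is orthogonal to $F_1$ and $F_2$, and $T'^2=T^2-2d_1d_2$. By the Hodge index theorem the intersection form is negative semidefinite on such classes. The Cauchy--Schwarz inequality then gives
$$(\Delta'\cdot T)^2=(\Delta'\cdot T')^2\le2g(2d_1d_2-T^2)\le4gd_1d_2+4g^2d_1.$$
Together with \eqref{uv} this yields
$$(ud_1+vd_2)^2>2uvd_1d_2+u^2d_1\ge D^2(\Delta'\cdot T)^2.$$
Therefore $L\cdot T=ud_1+vd_2-sD\,\Delta'\cdot T>0$.\qed

\section{Graphs of Frobenius: Proof of Lemma \ref{charp}}
Here $K=K_p$, and we write $t=|A|=(p-1)/n$. For a pair of cosets $\sigma=(\alpha A,\beta A)$ define
$$\phi_\sigma:C\to C,\qquad (U:V:W)\mapsto(\alpha^{-t}U^p:\beta^{-t}V^p:W^p).$$
This maps $C$ to itself because $\alpha^t$ and $\beta^t$ are $n$th roots of unity. Distinct pairs $\sigma$ give distinct pairs $(\alpha^t,\beta^t)$. So if $P\in C$ has $UVW\ne0$, the $n^2$ points $\phi_\sigma(P)$ are distinct.

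Let $\Gamma_\sigma\subset C\times C$ be the graph of $\phi_\sigma$. Then $\Gamma_\sigma\cdot F_1=1$ and $\Gamma_\sigma\cdot F_2=p$. Choose $\lambda,\kappa\in K$ with $\lambda^n=\alpha$ and $\kappa^n=\beta$. Since $\lambda^{p-1}=\alpha^t$ and $\kappa^{p-1}=\beta^t$, we have
$$\phi_\sigma(\lambda U:\kappa V:W)=(\lambda U^p:\kappa V^p:W^p).$$
Thus the fixed points of $\phi_\sigma$ correspond to the points of $\mathbb P^2(\Z_p)$ on the curve $\alpha U^n+\beta V^n+W^n=0$. The differential of $\phi_\sigma$ vanishes, so $\Gamma_\sigma$ meets $\Delta$ transversally. Hence $\Gamma_\sigma\cdot\Delta=N(\alpha,\beta)$.

Let $\cL_\sigma$ be the restriction of $Y_s$ to $\Gamma_\sigma$, viewed as a line bundle on $C$ through $\pi_1$. By \eqref{class},
$$\deg\cL_\sigma=D^2+4n^2p-sD\bigl(N(\alpha,\beta)-p\bigr).$$
Let $\Sigma$ be the set of pairs $\sigma$ that satisfy \eqref{bad}, so that $|\Sigma|=B_s(p)\le n^2$. The hypothesis $p\ge E^2n^2$ says that $D^2\le n^2p$. For $\sigma\in\Sigma$ we obtain $\deg\cL_\sigma\le n^2p+4n^2p-6n^2p=-n^2p$. Riemann--Roch then gives
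\begin{equation}\label{h1}
\dim H^1(C,\cL_\sigma)\ge n^2p.
\end{equation}

Restriction to the graphs defines a map of vector bundles
$$\psi:\cE_s\longrightarrow\bigoplus_{\sigma\in\Sigma}\cL_\sigma.$$
Let $P$ have $UVW\ne0$. By Lemma \ref{push}, the fibre of $\psi$ at $P$ evaluates the global sections of a line bundle of degree $4n^2$ on $C$ at the distinct points $\phi_\sigma(P)$, $\sigma\in\Sigma$. This evaluation is surjective, because $4n^2-|\Sigma|>2g-2$. So the cokernel of $\psi$ has finite support.

On a curve, a sheaf with finite support has no $H^1$, and no coherent sheaf has an $H^2$. It follows that $\psi$ induces a surjection
$$H^1(C,\cE_s)\longrightarrow\bigoplus_{\sigma\in\Sigma}H^1(C,\cL_\sigma).$$
Lemma \ref{push} and \eqref{h1} now give $h_s(p)\ge n^2p\,B_s(p)$.\qed

\section{Two Integer Matrices: Proof of Lemma \ref{total}}
For each sign $s$ we will choose an integer $m$ with $n-2\le m\le2En$ and construct an integer matrix $M_s$ with three properties.
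\begin{enumerate}
\item Every entry is a coefficient of some $\mu\,\partial_i^j\nu$ as in Lemma \ref{derivations}.
\item The rank $\rho$ of $M_s$ is at most $\rank R_a\cdot\rank R_m$.
\item For every prime $p\nmid n$ we have $\rho-\rank_pM_s\ge h_s(p)$.
\end{enumerate}
This suffices. Indeed, (2) gives $\rho\le n^2am\le2D^3$, and Lemmas \ref{derivations} and \ref{minor} then give
$$\sum_{p\nmid n}h_s(p)\log p\le2D^3\log\bigl(2D^3(4Dn)^D\bigr)\ll D^4\log D.$$
All matrices are taken with respect to reduced monomials.

\subsection*{The case $s=1$}
Let $m=(E+4)n$, so that $Y_1=\cO(a,m)\otimes\cO(-D\Delta)$. Let $M_1$ be the matrix of the map
$$R_a\otimes R_m\longrightarrow\bigoplus_{j=0}^{D-1}R_{a+m+j(n-2)},\qquad
\mu\otimes\nu\longmapsto(\mu\,\partial_1^j\nu)_{0\le j<D}.$$
Properties (1) and (2) are clear.

Over $K$ the source is $H^0(C\times C,\cO(a,m))$. Its subspace $H^0(C\times C,Y_1)$ consists of the sections that vanish to order at least $D$ along $\Delta$. This condition can be tested where $W=1$ in both factors. There a section is a function $\Phi(P,Q)$, and $\partial_1$ is a vector field without zeros. Since $\partial_1W=0$, the map $M_1$ sends $\Phi$ to the restrictions to $\Delta$ of its derivatives of orders $0,\dots,D-1$ along this vector field in the variable $Q$.

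These restrictions all vanish if $\Phi$ vanishes to order at least $D$ along $\Delta$. In characteristic zero the converse also holds. By Lemmas \ref{charzero} and \ref{push}, the kernel of $M_1$ has dimension $\chi_1$ over $K_0$, and dimension at least $\chi_1+h_1(p)$ over $K_p$. This proves (3).

\subsection*{The case $s=-1$}
Let $m=(E-3)n-3$, so that
$$Y_{-1}=\pi_1^*\cO(a)\otimes\pi_2^*\bigl(\omega(-m)\bigr)\otimes\cO(D\Delta).$$
Note that $nm<D$ and that
\begin{equation}\label{room}
a-m-D(n-1)\ge n-2.
\end{equation}
Consider the operators
\begin{equation}\label{operators}
\mu\,\partial_i^j:R_m\to R_a,\qquad i\in\{1,2\},\quad0\le j<D,
\end{equation}
where $\mu$ runs over the reduced monomials of degree $a-m-j(n-2)$. Let $M_{-1}$ be the matrix whose columns are these elements of $\Hom(R_m,R_a)$. Again (1) and (2) are clear.

To prove (3), we first identify $h_{-1}(p)$ as the dimension of a cokernel. Over $K$, let
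$$\cP=\pi_{1*}\bigl(\pi_2^*\cO(m)|_{D\Delta}\bigr)$$
be the bundle of principal parts of $\cO(m)$ of order less than $D$. Then $\cD=\cP^\vee\otimes\cO(a)$ is the bundle of differential operators $\cO(m)\to\cO(a)$ of order less than $D$. Its filtration by order has successive quotients
\begin{equation}\label{symbols}
\omega^{-j}(a-m)=\cO\bigl(a-m-j(n-3)\bigr),\qquad0\le j<D.
\end{equation}
By \eqref{room} none of these has an $H^1$, so $H^1(C,\cD)=0$.

The line bundle $\mathcal N=\pi_2^*\cO(m)\otimes\cO(-D\Delta)$ has negative degree on the fibres of $\pi_1$, and $H^1(C,\cO(m))=0$. We therefore have an exact sequence of vector bundles
$$0\to R_m\otimes\cO_C\to\cP\to R^1\pi_{1*}\mathcal N\to0.$$
By relative Serre duality, the dual of the last term is $\pi_{1*}(\mathcal N^{-1}\otimes\pi_2^*\omega)$. Dualizing the sequence and twisting by $\cO(a)$ gives
$$0\to\cE_{-1}\to\cD\to R_m^\vee\otimes\cO(a)\to0.$$
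Since $H^1(C,\cD)=0$, we obtain the exact sequence
\begin{equation}\label{coker}
H^0(C,\cD)\to\Hom(R_m,R_a)\otimes K\to H^1(C,\cE_{-1})\to0.
\end{equation}
Its first map records the action of an operator on global sections.

In every characteristic the operators \eqref{operators} belong to $H^0(C,\cD)$. Thus \eqref{coker} and Lemma \ref{push} give
\begin{equation}\label{rankp}
\rank_pM_{-1}\le\rank R_a\cdot\rank R_m-h_{-1}(p).
\end{equation}

We claim that over $K_0$ these operators span $H^0(C,\cD)$. Fix $j<D$ and put $\ell=a-m-j(n-3)$. The image of $\mu\,\partial_i^j$ in the quotient \eqref{symbols} is a nonzero constant times $\mu\,\xi_i^j$. By Lemma \ref{derivations} the sections $\xi_1^j$ and $\xi_2^j$ have no common zero, so they define an exact sequence
$$0\to\cO(\ell-2j)\to\cO(\ell-j)^{\oplus2}\to\cO(\ell)\to0.$$
By \eqref{room} we have $H^1(C,\cO(\ell-2j))=0$. Hence the sections $\mu\,\xi_i^j$ span $H^0(C,\cO(\ell))$. Any global operator of order $j$ can therefore be reduced to one of lower order by subtracting a combination of the operators \eqref{operators}. The claim follows by induction on $j$.

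By the claim, \eqref{coker} and Lemma \ref{charzero}, we have $\rho=\rank R_a\cdot\rank R_m$. With \eqref{rankp} this proves (3), and completes the proof of the lemma.\qed

\end{document}
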